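\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ev}{ev}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Fibers of framed moduli spaces]{Fibers of framed moduli spaces as Grassmannians of submodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Fedotov proved that for a quiver with successive cycles each fiber of the framed moduli space over the categorical quotient is a Grassmannian of submodules. We give a short proof which uses only linear algebra, Wedderburn's Theorem and the Chinese Remainder Theorem. It produces the Grassmannian explicitly and applies to every quiver in every characteristic.
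\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a finite quiver with vertex set $Q_0$ and arrow set $Q_1$, and let $\Bbbk$ be an algebraically closed field. A representation $M$ of $Q$ assigns a vector space $M_i$ to each vertex and a linear map $M_a:M_i\to M_j$ to each arrow $a:i\to j$. Representations on the spaces $M_i=\Bbbk^{\alpha_i}$ form a vector space $\Rep(Q,\alpha)$, on which $GL(\alpha)=\prod_iGL_{\alpha_i}(\Bbbk)$ acts by change of bases.

Fix also a graded space $V=\bigoplus_iV_i$ with $\dim V_i=\zeta_i$. Following H.~Nakajima~\cite{Nak}, one calls a pair $(M,f)$, with $M\in\Rep(Q,\alpha)$ and $f:M\to V$ a graded linear map, a {\it framed representation}. The group acts on the space $\Rep(Q,\alpha,\zeta)$ of these pairs by $g\cdot(M,f)=(g\cdot M,fg^{-1})$. A pair is {\it stable} when $\ker f$ contains no nonzero subrepresentation. By the work of A.~D.~King~\cite{King} (see also~\cite{R1}), the open set of stable pairs has a geometric quotient $\mathcal M^s=\mathcal M^s(Q,\alpha,\zeta)$. The categorical quotient map
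$$\pi:\Rep(Q,\alpha,\zeta)\longrightarrow\mathcal M:=\Spec\Bbbk[\Rep(Q,\alpha,\zeta)]^{GL(\alpha)}$$
induces a projection $\pi_s:\mathcal M^s\to\mathcal M$.

If $Q$ is acyclic, then $\mathcal M$ is a point, and M.~Reineke~\cite[Prop.~3.9]{R1} identified $\mathcal M^s$ with a Grassmannian of submodules of an injective module. I.~Shipman~\cite{Ship} and S.~Fedotov~\cite[Theorem~3]{F} obtained such descriptions for finite dimensional algebras. Fedotov went on to quivers {\it with successive cycles}, in which distinct primitive oriented cycles have no common vertex. His main result~\cite[Theorem~7]{F} attaches to such a quiver and to a point $y\in\mathcal M$ a new quiver $Q^\spadesuit$, a dimension vector $\widetilde\alpha$ and a finite dimensional representation $W^\spadesuit$ of $Q^\spadesuit$ with
$$\pi_s^{-1}(y)\cong\Gr^{\Bbbk Q^\spadesuit}_{\widetilde\alpha}(W^\spadesuit).$$
We quote the 2010 preprint, where $\Bbbk=\mathbb C$; the journal version extends the construction to infinite fields. The preprint embeds stable pairs in an infinite dimensional module of entire functions, treats the cyclic quiver by differential equations, and reaches the general case by two inductions over the quiver.

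Two other routes are available, both for arbitrary quivers. J.~Engel and M.~Reineke~\cite[Theorem~4.1]{ER} used Luna's theory to identify each fiber with the nilpotent fiber for another quiver. As noted in~\cite{F}, the latter is a Grassmannian of submodules by the finite dimensional case. Alternatively, Geometric Invariant Theory shows that $\pi_s$ is projective, and every projective variety is a quiver Grassmannian~\cite{R2}. This gives existence only, since the representation is built from projective equations of the fiber, which must be found first.

Our purpose is to prove the theorem directly, with none of these tools. The point $y$ corresponds to a semisimple representation $S$, say of length $m$. Every representation over $y$ is annihilated by $(\Ann S)^m$, an ideal of finite codimension in $\Bbbk Q$, so we can work in a finite dimensional module from the start. Further, some element $z\in\Bbbk Q$ acts on the non-isomorphic simple summands of $S$ by distinct scalars. The dimensions of its generalized eigenspaces count composition factors, and so they single out the fiber. The shape of $Q$ plays no role, and we need neither generators of the algebra of invariants nor the projectivity of $\pi_s$.

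Section~2 contains two classical lemmas, with proofs. In Section~3 we prove the versions we need of Reineke's embedding and of Fedotov's device of splitting a vertex into eigenspaces. The theorem is proved for all quivers in Section~4. Section~5 is not needed for the proof; there we check that for successive cycles the method returns the very quiver and dimension vector of~\cite{F}.

For the nilpotent fiber, truncation by a power of an ideal appears in~\cite[Prop.~4]{F} and in~\cite[Section~3]{R3}. Similar finiteness arguments are familiar from the theory of pseudorepresentations, cf.~\cite{WE}. Our contribution is to truncate at an arbitrary point $y$ and to let the element $z$ take over the role played by the cycles in~\cite{F} and by Luna's theory in~\cite{ER}.

\section{Background information}

We write $A=\Bbbk Q$ for the path algebra and $e_i$ for the trivial path at $i$. Paths are composed from right to left, so representations are left $A$-modules, with $M_i=e_iM$. Modules are finite dimensional and ideals are two-sided. The multiplicity of a simple module $T$ in a composition series of $M$ is denoted by $[M:T]$. We assume $\alpha\ne0$, since otherwise $\mathcal M^s$ is a point.

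As in~\cite{F}, we deal with varieties, so fibers and other closed subsets carry their reduced structure. In particular, $\Gr^A_\alpha(W)$ is the closed subvariety of $\prod_i\Gr_{\alpha_i}(W_i)$ formed by the submodules of $W$ with dimension vector $\alpha$. We use only the basic properties of the two quotients~\cite{GIT}. The map $\pi$ is surjective. The variety $\mathcal M^s$ is the set of stable orbits with the quotient topology, and an invariant morphism defined on an invariant open set of stable pairs descends to the image of this set in $\mathcal M^s$.

\begin{lemma}\label{l:z}
Let $T_1,\ldots,T_d$ be pairwise non-isomorphic simple modules and let $\lambda_1,\ldots,\lambda_d\in\Bbbk$. There are elements $z_i\in e_iAe_i$ such that $z=\sum_iz_i$ acts on each $T_l$ as the scalar $\lambda_l$.
\end{lemma}

\begin{proof}
The finite dimensional algebra $A/\Ann T_l$ has a faithful simple module. By Wedderburn's Theorem it is a simple algebra, and $T_l$ is its only simple module. Hence the $\Ann T_l$ are distinct maximal ideals, and the Chinese Remainder Theorem gives $x\in A$ with $x\equiv\lambda_l$ modulo $\Ann T_l$ for all $l$. Put $z_i=e_ixe_i$.
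\end{proof}

If all composition factors of $M$ are among the $T_l$, then
\begin{equation}\label{e:char}
\det(t-z_i\mid M_i)=\prod_{l=1}^d(t-\lambda_l)^{[M:T_l]\dim(T_l)_i}.
\end{equation}
When the $\lambda_l$ are distinct, these polynomials determine all the numbers $[M:T_l]$, because each $T_l$ is nonzero at some vertex.

The next lemma goes back to M.~Artin~\cite{Art}; for quivers see~\cite{LBP}.

\begin{lemma}\label{l:points}
For $(M,f),(M',f')\in\Rep(Q,\alpha,\zeta)$ the following are equivalent:
\begin{itemize}
\item[(a)] $\pi(M,f)=\pi(M',f')$;
\item[(b)] for each $i$, every element of $e_iAe_i$ has the same characteristic polynomial on $M_i$ and on $M'_i$;
\item[(c)] $[M:T]=[M':T]$ for every simple module $T$.
\end{itemize}
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). The coefficients of these polynomials are invariant regular functions.

(b)$\Rightarrow$(c). Apply Lemma~\ref{l:z}, with distinct scalars, to the simple modules occurring in $M\oplus M'$, and use~\eqref{e:char}.

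(c)$\Rightarrow$(a). Take a composition series $0=M^0\subset\dots\subset M^m=M$ and graded subspaces $C^p$ with $M^p=M^{p-1}\oplus C^p$. Let $g_t\in GL(\alpha)$ act on $C^p$ as $t^{-p}$. An arrow has nonzero blocks $C^p\to C^q$ only for $q\leqslant p$, and $g_t$ multiplies such a block by $t^{p-q}$. It multiplies $f|_{C^p}$ by $t^p$. So $g_t\cdot(M,f)$ tends to $(\bigoplus_pM^p/M^{p-1},0)$ as $t\to0$, and $\pi$ takes the same value at this limit as at $(M,f)$. By (c), the limits obtained from the two pairs lie in one orbit.
\end{proof}

Thus each $y\in\mathcal M$ equals $\pi(S,0)$ for a semisimple module $S$, unique up to isomorphism.

\section{Framed representations annihilated by an ideal}

Throughout this section $I\subseteq A$ is an ideal of finite codimension, and $\mathcal M^s_I\subseteq\mathcal M^s$ is the closed subvariety given by the condition $IM=0$.

\subsection{The embedding}
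Consider the finite dimensional space
$$W=J(I):=\{\varphi\in\Hom_\Bbbk(A,V)\mid\varphi(I)=0,\ \varphi(e_jA)\subseteq V_j\text{ for all }j\}.$$
The rule $(b\varphi)(x)=\varphi(xb)$ makes it an $A$-module annihilated by $I$. The map $\ev:W\to V$, $\varphi\mapsto\varphi(1)$, is graded, since $(e_i\varphi)(1)=\varphi(e_i)\in V_i$.

The following is the finite dimensional case mentioned in the Introduction~\cite{R1,Ship,F}.

\begin{proposition}\label{p:embed}
The map $U\mapsto(U,\ev|_U)$ is an isomorphism $\Gr^A_\alpha(W)\to\mathcal M^s_I$.
\end{proposition}

\begin{proof}
For a pair $(M,f)$ with $IM=0$ define
$$\Phi:M\to W,\qquad\Phi(v)(x)=f(xv).$$
It is $A$-linear, as $\Phi(bv)(x)=f(xbv)=(b\Phi(v))(x)$, and $\ev\circ\Phi=f$. Its kernel $\{v\mid f(Av)=0\}$ is the largest submodule inside $\ker f$. So the pair is stable exactly when $\Phi$ is injective, and then $\Phi$ identifies it with $(\Phi(M),\ev|_{\Phi(M)})$. The submodule $\Phi(M)$ depends only on the orbit of the pair. For a pair $(U,\ev|_U)$, with $U$ a submodule of $W$, the map $\Phi$ is the inclusion, because $\ev(x\varphi)=\varphi(x)$. Hence this pair is stable, and the maps $U\mapsto(U,\ev|_U)$ and $(M,f)\mapsto\Phi(M)$ are mutually inverse.

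Both maps are regular. On a standard chart of $\prod_i\Gr_{\alpha_i}(W_i)$ each $U_i$ has a basis given by the columns of a matrix with an identity block. In these bases the arrows and $\ev$ are polynomial in the coordinates of the chart. This settles the first map.

For the second, choose coordinates on $W_i$ of the form $\varphi\mapsto\xi(\varphi(x))$ with $\xi\in V^*$ and $x\in A$; such functions span $W_i^*$. The matrix of $\Phi|_{M_i}$ then has rows $v\mapsto\xi(f(xv))$. This matrix is defined and polynomial on all of $\Rep(Q,\alpha,\zeta)$, and $g\in GL(\alpha)$ multiplies it on the right by $g_i^{-1}$. So the column spans give an invariant morphism to $\prod_i\Gr_{\alpha_i}(W_i)$ from the open set of stable pairs where these matrices have ranks $\alpha_i$. It descends to an open subset of $\mathcal M^s$ containing $\mathcal M^s_I$, and its restriction to $\mathcal M^s_I$ is the second map.
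\end{proof}

\subsection{Splitting the vertices}
For each $i\in Q_0$ fix an element $z_i\in e_iAe_i$ and a monic polynomial $\chi_i$ of degree $\alpha_i$. Let $\mathcal M^s_{I,\chi}\subseteq\mathcal M^s_I$ be the closed subvariety on which $\det(t-z_i\mid M_i)=\chi_i$ for all $i$.

Choose finite sets $\Lambda_i\subset\Bbbk$ containing the roots of $\chi_i$ and the eigenvalues of $z_i$ on $W_i$. Let $W_i=\bigoplus_{\lambda\in\Lambda_i}W_{i,\lambda}$ be the decomposition into generalized eigenspaces of $z_i$, with projections $p_{i,\lambda}$. Following~\cite[Section~6]{F}, we introduce these data:
\begin{itemize}
\item the quiver $Q^\spadesuit$ with vertices $(i,\lambda)$, $\lambda\in\Lambda_i$, and an arrow $a_{\lambda\mu}:(i,\lambda)\to(j,\mu)$ for each arrow $a:i\to j$ of $Q$ and each $\lambda\in\Lambda_i$, $\mu\in\Lambda_j$;
\item its representation $W^\spadesuit$ on the spaces $W_{i,\lambda}$, where $a_{\lambda\mu}$ acts as the block $p_{j,\mu}W_a|_{W_{i,\lambda}}$;
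\item the dimension vector $\widetilde\alpha$, where $\widetilde\alpha_{(i,\lambda)}$ is the multiplicity of $\lambda$ as a root of~$\chi_i$.
\end{itemize}

\begin{proposition}\label{p:split}
The varieties $\mathcal M^s_{I,\chi}$ and $\Gr^{\Bbbk Q^\spadesuit}_{\widetilde\alpha}(W^\spadesuit)$ are isomorphic.
\end{proposition}

\begin{proof}
Proposition~\ref{p:embed} identifies $\mathcal M^s_{I,\chi}$ with the variety of submodules $U\subseteq W$ such that $\det(t-z_i\mid U_i)=\chi_i$ for all $i$. Any submodule is preserved by the $z_i$, so $U_i$ is the direct sum of the spaces $U_{i,\lambda}=U_i\cap W_{i,\lambda}=p_{i,\lambda}(U_i)$. The condition on characteristic polynomials says that $\dim U_{i,\lambda}=\widetilde\alpha_{(i,\lambda)}$. Moreover, for arbitrary subspaces $U_{i,\lambda}\subseteq W_{i,\lambda}$, the operator $W_a$ maps $\bigoplus_\lambda U_{i,\lambda}$ into $\bigoplus_\mu U_{j,\mu}$ if and only if each block $a_{\lambda\mu}$ maps $U_{i,\lambda}$ into $U_{j,\mu}$. Thus $U\mapsto(p_{i,\lambda}(U_i))$ is a bijection onto $\Gr^{\Bbbk Q^\spadesuit}_{\widetilde\alpha}(W^\spadesuit)$. It is regular because the maps $p_{i,\lambda}|_{U_i}$ have constant rank. Its inverse, the direct sum, is regular too.
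\end{proof}

\section{Fibers for an arbitrary quiver}

It remains to see that every fiber of $\pi_s$ has the form $\mathcal M^s_{I,\chi}$. We need one more standard fact.

\begin{lemma}\label{l:power}
If an ideal $\mathfrak a\subseteq A$ has finite codimension, then so has $\mathfrak a^m$ for each $m\geqslant1$.
\end{lemma}

\begin{proof}
Choose $N\geqslant1$ such that the paths of length less than $N$ span $A/\mathfrak a$. A path $\sigma$ of length at least $mN$ is a product $\sigma_1\cdots\sigma_m$ of paths of length at least $N$. Pick linear combinations $r_p$ of paths of length less than $N$ with $\sigma_p-r_p\in\mathfrak a$. Expanding
$$(\sigma_1-r_1)\cdots(\sigma_m-r_m)\in\mathfrak a^m,$$
we see that $\sigma$ is congruent modulo $\mathfrak a^m$ to a combination of shorter paths. Hence the finitely many paths of length less than $mN$ span $A/\mathfrak a^m$.
\end{proof}

Now let $y\in\mathcal M$. Write $y=\pi(S,0)$ with $S=T_1^{m_1}\oplus\dots\oplus T_d^{m_d}$, where the $T_l$ are pairwise non-isomorphic simple modules and all $m_l>0$. Choose distinct scalars $\lambda_1,\ldots,\lambda_d$, take $z=\sum_iz_i$ as in Lemma~\ref{l:z}, and set
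$$m=m_1+\dots+m_d,\qquad I=(\Ann S)^m,\qquad W=J(I).$$

\begin{theorem}\label{t:main}
Let $Q$ be any quiver, $\alpha$ and $\zeta$ be dimension vectors, and $y\in\mathcal M$. Then $W$ is finite dimensional and
$$\pi_s^{-1}(y)\cong\Gr^{\Bbbk Q^\spadesuit}_{\widetilde\alpha}(W^\spadesuit).$$
Here $Q^\spadesuit$ has vertex set $Q_0\times\{1,\ldots,d\}$ and arrow set $Q_1\times\{1,\ldots,d\}^2$, the space $W^\spadesuit_{(i,l)}$ is the generalized $\lambda_l$-eigenspace of $z$ in $W_i$, the arrows act as the blocks of the maps $W_a$, and $\widetilde\alpha_{(i,l)}=m_l\dim(T_l)_i$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:power} the ideal $I$ has finite codimension, so $W$ is finite dimensional. Put $\chi_i=\det(t-z_i\mid S_i)$. We claim that $\pi_s^{-1}(y)=\mathcal M^s_{I,\chi}$.

If $(M,f)$ lies over $y$, then $M$ has the same composition factors as $S$ by Lemma~\ref{l:points}. The ideal $\Ann S$ maps each term of a composition series of $M$ into the previous one, whence $IM=0$. The characteristic polynomial of $z_i$ on $M_i$ is $\chi_i$ by~\eqref{e:char}.

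Conversely, let $IM=0$. Then all composition factors of $M$ are among the $T_l$. Indeed, for any other simple module $T$ Lemma~\ref{l:z} gives an element acting as $0$ on $S$ and as $1$ on $T$; its $m$-th power lies in $I$ and does not annihilate $T$. If in addition each $z_i$ has characteristic polynomial $\chi_i$ on $M_i$, then $[M:T_l]=m_l$ by~\eqref{e:char}, and $(M,f)$ lies over $y$ by Lemma~\ref{l:points}. This proves the claim.

Since $IW=0$, the composition factors of $W$ are also among the $T_l$, and the eigenvalues of $z$ on $W$ are among the $\lambda_l$. So Proposition~\ref{p:split} applies with $\Lambda_i=\{\lambda_1,\ldots,\lambda_d\}$, and~\eqref{e:char} gives the stated $\widetilde\alpha$.
\end{proof}

{\bf Remark 1.} If $\rho$ is a set of relations, replacing $I$ by $I+\langle\rho\rangle$ describes in the same way the part of the fiber where $\rho$ holds. This covers framed modules over any finitely generated algebra.

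\smallskip

{\bf Remark 2.} The eigenvalues $\lambda_l$ are chosen freely, so no polynomial has to be factored. For a semisimple representation $S$ over any infinite field, the same formulas therefore identify the orbits of stable pairs having the composition factors of $S$ with the $\widetilde\alpha$-dimensional subrepresentations of $W^\spadesuit$, all taken over that field.

\smallskip

{\bf Example 1.} Let $Q$ have one vertex and two loops $a$, $b$, so that its cycles are not successive. Take $\alpha=2$, $\zeta=1$ and $S=T_0\oplus T_1$, where $T_\lambda=\Bbbk$ with $a=\lambda$ and $b=0$. We may choose $z=a$, so $\chi=t(t-1)$. A module lies over $y$ exactly when, in some basis, $a=\mathrm{diag}(0,1)$ and $b$ has zero diagonal and zero square. Put $\varepsilon_0=1-a$ and $\varepsilon_1=a$. Then $\pi_s^{-1}(y)=\mathcal M^s_{I,\chi}$ already for
$$I=\langle a^2-a,\ \varepsilon_0b\varepsilon_0,\ \varepsilon_1b\varepsilon_1,\ b^2\rangle.$$
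The algebra $A/I$ has the basis $\varepsilon_0$, $\varepsilon_1$, $u_0=b\varepsilon_0$, $u_1=b\varepsilon_1$. In the dual basis of $W=(A/I)^*$, the $\lambda$-eigenspace of $a$ is spanned by $\varepsilon_\lambda^*$ and $u_\lambda^*$, and we have $bu_\lambda^*=\varepsilon_{1-\lambda}^*$ and $b\varepsilon_\lambda^*=0$. Lines $L_0$, $L_1$ in the two eigenspaces form a subrepresentation of $W^\spadesuit$ if and only if $L_0=\Bbbk\varepsilon_0^*$ or $L_1=\Bbbk\varepsilon_1^*$. So the fiber consists of two projective lines meeting at a point.

\section{Quivers with successive cycles}

Suppose that $Q$ has successive cycles. In this case the cycles themselves can serve as the elements $z_i$. If $i$ lies on an oriented cycle, let $\tau_i$ be the shortest cycle starting at $i$; every closed path at $i$ is then a power of $\tau_i$. Otherwise put $\tau_i=0$. In both cases $e_iAe_i$ consists of the polynomials in $\tau_i$, with $e_i$ as the unit.

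For $y=\pi(S,0)$ put $\chi_i=\det(t-\tau_i\mid S_i)$. Let $q_i$ be the least common multiple of the $\chi_j$ over the vertices $j$ of the cycle through $i$, and let $q_i=\chi_i$ if there is no such cycle. Let $\Lambda_i$ be the set of roots of $q_i$, and let $I$ be the ideal generated by all $q_i(\tau_i)$.

\begin{theorem}\label{t:succ}
The ideal $I$ has finite codimension, and $\pi_s^{-1}(y)\cong\Gr^{\Bbbk Q^\spadesuit}_{\widetilde\alpha}(W^\spadesuit)$ for the data of Subsection~3.2 built from $W=J(I)$, $z_i=\tau_i$, $\chi_i$ and $\Lambda_i$. The arrows $a_{\lambda\mu}$ with $a$ on a cycle and $\lambda\ne\mu$ may be deleted from $Q^\spadesuit$.
\end{theorem}

\begin{proof}
Let $r\geqslant1$ bound the degrees of the $q_i$. A path of length at least $r|Q_0|$ visits some vertex $i$ more than $r$ times. It therefore contains $\tau_i^r$ and is congruent modulo $I$ to a combination of shorter paths. So $I$ has finite codimension.

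If $(M,f)$ lies over $y$, then $\tau_i$ has characteristic polynomial $\chi_i$ on $M_i$, and $IM=0$ by the Cayley--Hamilton Theorem. Conversely, the characteristic polynomial of $\tau_i$ determines that of any polynomial in $\tau_i$, so the $\chi_i$ determine $y$ by Lemma~\ref{l:points}. Hence $\pi_s^{-1}(y)=\mathcal M^s_{I,\chi}$. As $q_i(\tau_i)W=0$, the eigenvalues of $\tau_i$ on $W_i$ lie in $\Lambda_i$, and Proposition~\ref{p:split} applies. Finally, an arrow $a:i\to j$ on a cycle satisfies $a\tau_i=\tau_ja$, so its blocks with $\lambda\ne\mu$ vanish.
\end{proof}

After the deletion, $Q^\spadesuit$ and $\widetilde\alpha$ are those constructed in the proof of~\cite[Theorem~7]{F}.

\smallskip

{\bf Example 2.} Let $Q$ be the oriented cycle $A^{(1)}_{n-1}$ with arrows $a_i:i\to i+1$. All the $q_i$ equal one polynomial $q$, and $Q^\spadesuit$ is a disjoint union of copies of $Q$ indexed by the roots of $q$. Thus
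$$\pi_s^{-1}(y)\cong\prod_\lambda\Gr^{\Bbbk Q}_{r_\lambda}(W^\lambda),\qquad W^\lambda=\bigoplus_iW_{i,\lambda},$$
where $(r_\lambda)_i$ is the multiplicity of $\lambda$ in $\chi_i$.

Now let $\Bbbk=\mathbb C$ and let $\sigma_{ji}$ be the shortest path from $i$ to $j$. Each path starting at $i$ is uniquely of the form $\sigma_{ji}\tau_i^p$, so an element $\varphi\in W_i$ is encoded by the $V$-valued series
$$G(t)=\sum_{j\in Q_0}\sum_{p\geqslant0}\varphi(\sigma_{ji}\tau_i^p)\frac{t^p}{p!}.$$
The cycle $\tau_i$ acts on $G$ as $\frac d{dt}$, while $a_i$ differentiates the $V_i$-component and leaves the others unchanged. The element $\tau=\sum_i\tau_i$ is central and $I=Aq(\tau)$, so the condition $\varphi(I)=0$ reads $q(\frac d{dt})G=0$. Hence $W_{i,\lambda}$ is the solution space of $(\frac d{dt}-\lambda)^{\max_j(r_\lambda)_j}G=0$, and the product above is the one in~\cite[Theorem~4(2)]{F}.

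\end{document}
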